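\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Simpler Length-Constrained Expander Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(h,s)$-length $\phi$-expander decomposition lengthens the edges of a graph so that nodes still within distance $h$ can exchange flow along paths of length $hs$ with congestion about $1/\phi$. Bodwin, Haeupler, Hershkowitz and Tan showed that a decomposition of size $s n^{O(1/s)}\cdot\phi m$ always exists. Their proof bounds the arboricity of parallel-greedy graphs and deduces that a union of sparse length-constrained cuts is sparse.

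We prove their theorem, in its general capacitated and node-weighted form, without either step. Each vertex gets a potential, namely the minimum over all radii of the radius plus the normalized size of its ball. Separating two nearby vertices lowers the potential of one of them, and summing these drops gives the theorem. The whole argument takes about a page and uses no outside results. For integer $s$ it gives cut slack $(s+1)n^{2/s}$, regardless of the capacities and node weights.
\end{abstract}

\section{Introduction}

Length-constrained expander decompositions, introduced by Haeupler, R\"acke and Ghaffari \cite{HRG22}, let an algorithm control the congestion and the length of flow paths together. They underlie recent algorithms for:
\begin{itemize}
    \item constant-approximate min cost multi-commodity flow in close-to-linear time \cite{HHLRS24};
    \item deterministic dynamic distance oracles with constant approximation and $n^{\epsilon}$ worst-case update time \cite{HLS24};
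    \item parallel $(1+\epsilon)$-approximate min cost flow with almost optimal work and depth \cite{HJLSW25}.
\end{itemize}

Informally, a graph is an \textbf{$(h,s)$-length $\phi$-expander} if every degree-bounded demand between nodes at distance at most $h$ can be routed on paths of length $hs$ with congestion about $1/\phi$. We work with the dual description, which forbids \textbf{$(h,s)$-length $\phi$-sparse cuts}. Such a cut is a set of length increases that moves the pairs of some degree-bounded demand from distance at most $h$ to distance more than $hs$, at a cost of at most $\phi$ per unit of demand. An \textbf{$(h,s)$-length $\phi$-expander decomposition} is a set of length increases after which no such cut exists. Section~\ref{sec:prelim} has the formal definitions.

Two numbers measure the quality of a decomposition. One is the \textbf{length slack} $s$. The other is the \textbf{cut slack}, which is the cost of the decomposition divided by $\phi$ times the total degree.

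The known tradeoffs between them come from the same procedure: apply sparse cuts until none is left. The difficulty lies in bounding the total cost, and this has been done in two ways. The first \cite{HRG22,HHT23,HLSW25} builds an auxiliary ``exponential demand'' from weights that decay with distance. It shows that every sparse cut is also fairly sparse for this demand, and charges the cut to the logarithms of the weights. This gives cut slack $\log n\cdot s n^{O(1/s)}$ \cite{HHT23}.

The second is due to Bodwin, Haeupler, Hershkowitz and Tan \cite{BHHT26}. It gives cut slack $s n^{O(1/s)}$, and more precisely $O(s\cdot|A|^{2/s})$ with respect to a node-weighting $A$ of total weight $|A|$. Following \cite{HHT24}, it splits each vertex into copies and turns the separated demands into matchings, which in reverse order form a \emph{parallel-greedy graph}. It bounds the arboricity of that graph by counting monotonic paths. It then rearranges a forest cover into one large demand, which certifies that the union of all the cuts is sparse. Independently, Popova and Tzalik \cite{PT26} obtained the same arboricity bound by a short ball-growing argument, which can replace the path counting in this chain.

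\subsection{Our Contributions}

We give a direct proof of the main theorem of \cite{BHHT26}, with explicit constants.

\begin{theorem}[Existence of Decompositions---Simplified]\label{thm:simple}
Let $h\ge1$, $s\ge2$ and $\phi>0$. Every $n$-node graph with edge lengths has an $(h,s)$-length $\phi$-expander decomposition with cut slack $(s+1)n^{3/s}$. If $s$ is an integer, it has one with cut slack $(s+1)n^{2/s}$.
\end{theorem}

\noindent Theorem~\ref{thm:main} is the general version, with capacities and node-weightings. It implies the bound $O(s\cdot|A|^{2/s})$ and replaces $|A|$ in it by the number of vertices of positive weight.

The proof runs as follows. Let $k=\lfloor(s+1)/2\rfloor$ and give each vertex $v$ the potential
\[
    \rho(v)=\min_{r\in\{1,\dots,k\}}\left(r+\frac{\text{number of vertices within distance $rh$ of $v$}}{n^{r/k}}\right).
\]
This number lies between $1$ and $k+1$, and a cut cannot raise it. Our one lemma says that when a cut moves two vertices from distance at most $h$ to distance more than $hs$, their potentials fall by at least $n^{-1/k}$ in total. So all the cuts together separate at most $2kn^{1/k}$ units of demand per unit of degree, and each unit of demand costs at most $\phi$. No auxiliary demand, vertex copies, matchings, path counts or forest covers are needed.

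Two ingredients come from earlier work. Charging cuts to a potential that measures neighborhood size is the strategy of \cite{HRG22,HHT23}. Comparing balls of radius $r$ with $n^{r/k}$ is classical ball growing \cite{Awe85}, and our use of it is closest to that of Popova and Tzalik. In particular, the two disjoint balls in the proof of our lemma are those of their neighborhood exchange lemma \cite[Lemma~1.8]{PT26}, with distances growing instead of shrinking. They apply that lemma to an unweighted graph, in one round of clustering per radius. What we add is the potential $\rho$, which handles all radii with one inequality. We evaluate it in the graph being cut, and this removes the reduction to parallel-greedy graphs.

The appendices are not needed for the proof. Appendix~\ref{app:pg} recovers the arboricity bound of \cite{BHHT26,PT26} from the same lemma. We do not reprove the union-of-cuts theorem of \cite{BHHT26}, which follows from that bound by the reduction of \cite{HHT24}. Appendix~\ref{app:integer} shows that the exponent $2/s$ requires $s$ to be an integer, as it implicitly is in \cite{BHHT26}.

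\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite{BHHT26}, in condensed form.

\subsection{Graphs}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices. Each edge $e$ has a length $\ell(e)\in\mathbb{R}_{\ge0}$ and a capacity $U_e\in\mathbb{Z}_{\ge0}$, which is $1$ by default. We write $d_G$ for shortest-path distance under $\ell$, and $\deg_G(v)=\sum_{e\ni v}U_e$.

\subsection{Background on Length-Constrained Expander Decompositions}

\begin{definition}[Node-Weightings and Demands]
A \emph{node-weighting} is a function $A:V\to\mathbb{Z}_{\ge0}$ with $A\le\deg_G$, and $|A|=\sum_vA(v)$. A \emph{demand} is a function $D:V\times V\to\mathbb{Z}_{\ge0}$, and $|D|=\sum_{u,v}D(u,v)$. The demand is \emph{$A$-respecting} if $\sum_wD(v,w)\le A(v)$ and $\sum_wD(w,v)\le A(v)$ for every $v$.
\end{definition}

\begin{definition}[Length-Constrained Cuts]
A \emph{cut} is a function $C:E\to\mathbb{R}_{\ge0}$, and its \emph{size} is $|C|=\sum_eU_e\,C(e)$. The graph $G-C_{hs}$ is $G$ with its lengths changed to $\ell+hs\cdot C$.
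\end{definition}

\begin{definition}[Sparse Cuts]
A cut $C$ is \emph{$(h,s)$-length $\phi$-sparse} in $G$ with respect to $A$ if there is a non-zero $A$-respecting demand $D$, called a \emph{witness}, such that $|C|\le\phi|D|$ and
\[
    d_G(u,v)\le h\quad\text{and}\quad d_{G-C_{hs}}(u,v)>hs\qquad\text{whenever } D(u,v)>0.
\]
\end{definition}

\noindent In the terms of \cite{BHHT26}, the largest size of an $A$-respecting demand with the displayed property is the \emph{demand-size} of $C$. The definition thus says that the ratio of size to demand-size is at most $\phi$.

\begin{definition}[Expanders and Decompositions]
A graph is an \emph{$(h,s)$-length $\phi$-expander} with respect to $A$ if no cut is $(h,s)$-length $\phi$-sparse in it with respect to $A$. A cut $C$ is an \emph{$(h,s)$-length $\phi$-expander decomposition} of $G$ with respect to $A$, with \emph{cut slack} $\kappa$, if $G-C_{hs}$ is such an expander and $|C|\le\kappa\cdot\phi|A|$.
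\end{definition}

\noindent We allow $C=0$, for the case that $G$ is already an expander. When $A$ is not mentioned, it is $\deg_G$.

\section{A Potential for Growing Distances}\label{sec:potential}

Fix a set $T$ of $N\ge1$ vertices, a real $h>0$ and an integer $k\ge1$, and let $\lambda=N^{1/k}\ge1$. In this section, a \emph{distance} is the restriction to $T$ of the shortest-path distance of an undirected graph. It may take the values $0$ and $\infty$.

\begin{definition}[Ball Potential]\label{def:potential}
For a distance $d$ and a vertex $v\in T$, let $B(v,r)=\{x\in T: d(v,x)\le rh\}$ and
\[
    \rho(v)=\min_{r\in\{1,\dots,k\}}\left(r+\frac{|B(v,r)|}{\lambda^r}\right).
\]
\end{definition}

\noindent Every term of the minimum is at least $1$, and the term $r=k$ is at most $k+N/\lambda^k$. Hence
\begin{equation}\label{eq:range}
    1\le\rho(v)\le k+1.
\end{equation}

Now let $d'\ge d$ be a second distance, with balls $B'$ and potential $\rho'$. Since $B'(v,r)\subseteq B(v,r)$, the \emph{drop} $\Delta(v)=\rho(v)-\rho'(v)$ is non-negative for every $v\in T$.

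The next lemma shows that separating $u$ from $v$ forces a noticeable drop. The idea is that a ball around $v$ loses an entire smaller ball around $u$. If the lost ball is large, then $v$ pays. If it is small, then $u$ pays by switching to the smaller radius.

\begin{lemma}[Drop Lemma]\label{lem:drop}
If $u,v\in T$ satisfy $d(u,v)\le h$ and $d'(u,v)>(2k-1)h$, then
\[
    \Delta(u)+\Delta(v)\ge1/\lambda.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\rho(u)\ge\rho(v)$. Let $r$ attain the minimum in $\rho(v)$, and put
\[
    b=|B'(u,r-1)|/\lambda^{r-1}.
\]
The balls $B'(v,r)$ and $B'(u,r-1)$ both lie in $B(v,r)$, because $d\le d'$ and $d(u,v)\le h$. They are disjoint, because $d'(u,v)>(2r-1)h$. Therefore
\[
    \rho'(v)\le r+\frac{|B(v,r)|-|B'(u,r-1)|}{\lambda^r}=\rho(v)-\frac b\lambda,
\]
that is, $\Delta(v)\ge b/\lambda$. If $b\ge1$, we are done.

If $b<1$, then $r\ge2$, since $B'(u,0)$ contains $u$. So the radius $r-1$ appears in the minimum for $\rho'(u)$, which gives $\rho'(u)\le r-1+b$. As $\rho(u)\ge\rho(v)\ge r$, we get $\Delta(u)\ge1-b\ge(1-b)/\lambda$. Adding the two bounds proves the lemma.
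\end{proof}

\section{Existence of Length-Constrained Expander Decompositions}

We now state the main theorem in general form and prove it by summing Lemma~\ref{lem:drop}.

\begin{theorem}[Existence of Decompositions]\label{thm:main}
Let $h\ge1$, $s\ge2$ and $\phi>0$, and put $k=\lfloor(s+1)/2\rfloor$. Let $G$ be a graph with edge lengths and capacities, and let $A$ be a node-weighting that is positive on $N$ vertices. Then $G$ has an $(h,s)$-length $\phi$-expander decomposition with respect to $A$ with cut slack $2kN^{1/k}$.
\end{theorem}

\noindent Note that $2k\le s+1$ and $N\le\min\{n,|A|\}$. For integer $s$ we have $k\ge s/2$, so the cut slack is at most
\[
    (s+1)\cdot\min\{n,|A|\}^{2/s}=O\big(s\cdot|A|^{2/s}\big),
\]
which gives \cite[Theorem~5.1]{BHHT26}. For every real $s\ge2$ we have $s<2k+1\le3k$, so the cut slack is at most $(s+1)n^{3/s}$. Taking $A=\deg_G$ gives Theorem~\ref{thm:simple}, and with it \cite[Theorem~1.2]{BHHT26}.

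\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=\{v:A(v)>0\}$ and $\lambda=N^{1/k}$. If $T$ is empty, no cut has a witness and $C=0$ works, so assume $N\ge1$.

Start from $G_0=G$. As long as $G_{i-1}$ has an $(h,s)$-length $\phi$-sparse cut with respect to $A$, pick such a cut $C_i$ with a witness $D_i$, and set $G_i=G_{i-1}-(C_i)_{hs}$. Let $\rho_i$ be the ball potential of $d_{G_i}$ on $T$, and let $\Delta_i=\rho_{i-1}-\rho_i\ge0$.

If $D_i(u,v)>0$, then $u,v\in T$, and we have $d_{G_{i-1}}(u,v)\le h$ and $d_{G_i}(u,v)>hs\ge(2k-1)h$. So Lemma~\ref{lem:drop} applies to every such pair. Since $D_i$ is $A$-respecting,
\[
    \frac{|D_i|}{\lambda}\le\sum_{u,v\in T}D_i(u,v)\big(\Delta_i(u)+\Delta_i(v)\big)\le2\sum_{v\in T}A(v)\,\Delta_i(v).
\]
Sum this over the first $t$ steps. The drops telescope, and \eqref{eq:range} gives
\[
    \sum_{i\le t}|D_i|\le2\lambda\sum_{v\in T}A(v)\big(\rho_0(v)-\rho_t(v)\big)\le2k\lambda\,|A|.
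\]
Each $|D_i|$ is at least $1$, so the process stops, say after $t$ steps. Let $C=C_1+\dots+C_t$. Then $G-C_{hs}=G_t$ has no sparse cut, so it is an $(h,s)$-length $\phi$-expander with respect to $A$. Finally,
\[
    |C|=\sum_{i\le t}|C_i|\le\phi\sum_{i\le t}|D_i|\le2kN^{1/k}\cdot\phi|A|.\qedhere
\]
\end{proof}

\appendix

\section{Parallel-Greedy Arboricity via the Drop Lemma}\label{app:pg}

A graph $H$ with unit edge lengths is \emph{$s$-parallel-greedy} if its edges can be partitioned into matchings $M_1,\dots,M_t$ so that the endpoints of each edge of $M_i$ are at distance more than $s$ in $H_{i-1}$. Here $H_i$ is the spanning subgraph with edge set $M_1\cup\dots\cup M_i$. Up to its constant, the following bound is due to \cite{BHHT26,PT26}.

\begin{proposition}
Let $s\ge2$ and $k=\lfloor(s+1)/2\rfloor$. Every $n$-node $s$-parallel-greedy graph has arboricity at most $\lceil2kn^{1/k}\rceil$.
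\end{proposition}

\begin{proof}
Fix a set $T$ of $N\ge2$ vertices, and let $E(T)$ be the set of edges inside it. Let $\rho_i$ be the ball potential of $d_{H_i}$ on $T$, with $h=1$. Lemma~\ref{lem:drop} applies to each edge of $M_i\cap E(T)$, with $d=d_{H_i}$ and $d'=d_{H_{i-1}}$. These edges are vertex-disjoint, so
\[
    |M_i\cap E(T)|\le N^{1/k}\sum_{v\in T}\big(\rho_i(v)-\rho_{i-1}(v)\big).
\]
Summing over $i$ and using \eqref{eq:range} gives $|E(T)|\le kN^{1+1/k}\le2kn^{1/k}(N-1)$. By the theorem of Nash-Williams \cite{NW64}, for an integer $\alpha$, a graph in which every $N\ge2$ vertices span at most $\alpha(N-1)$ edges has arboricity at most $\alpha$.
\end{proof}

\section{Non-Integer Length Slack}\label{app:integer}

The proof in \cite{BHHT26} distinguishes even and odd $s$, so we have read its bound $O(s\cdot|A|^{2/s})$ as a statement about integers. The following example shows that this bound does not extend to all real $s\ge2$.

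\begin{proposition}
For $h=1$, $s=5/2$ and $\phi=1$, there are graphs and node-weightings $A$, with $|A|$ arbitrarily large, for which every $(h,s)$-length $\phi$-expander decomposition has cut slack more than $|A|/100$.
\end{proposition}

\begin{proof}
Let $G=K_{q,q}$ with unit capacities and all lengths equal to $0.9$. Let $A\equiv1$, so $|A|=2q$. Take any decomposition $C$, and suppose that $C(e)\le1/25$ for some edge $e=\{u,v\}$. Then $u$ and $v$ are within distance $1$ in $G-C_{hs}$.

Consider the further cut that is $1$ on $e$ and $0$ elsewhere. It has size $1$ and makes $e$ longer than $5/2$. Every other path from $u$ to $v$ has at least three edges, and so has length at least $2.7$. Thus one unit of demand from $u$ to $v$ witnesses that this cut is sparse in $G-C_{hs}$, a contradiction.

Hence $C(e)>1/25$ on all $q^2$ edges, and $|C|/(\phi|A|)>q/50=|A|/100$.
\end{proof}

\noindent In this example $s\cdot|A|^{2/s}=O(|A|^{4/5})$, while the bound $2|A|$ of Theorem~\ref{thm:main} is tight up to a constant factor.

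\begin{thebibliography}{HHLRS24}

\bibitem[Awe85]{Awe85}
B.~Awerbuch.
Complexity of network synchronization.
\emph{Journal of the ACM}, 32(4):804--823, 1985.

\bibitem[BHHT26]{BHHT26}
G.~Bodwin, B.~Haeupler, D~E.~Hershkowitz and Z.~Tan.
Simple length-constrained expander decompositions.
In \emph{SOSA}, 2026. arXiv:2510.10227.

\bibitem[HHLRS24]{HHLRS24}
B.~Haeupler, D~E.~Hershkowitz, J.~Li, A.~Roeyskoe and T.~Saranurak.
Low-step multi-commodity flow emulators.
In \emph{STOC}, 2024.

\bibitem[HHT23]{HHT23}
B.~Haeupler, D~E.~Hershkowitz and Z.~Tan.
Parallel greedy spanners.
arXiv:2304.08892, 2023.

\bibitem[HHT24]{HHT24}
B.~Haeupler, D~E.~Hershkowitz and Z.~Tan.
New structures and algorithms for length-constrained expander decompositions.
In \emph{FOCS}, 2024. arXiv:2404.13446.

\bibitem[HJLSW25]{HJLSW25}
B.~Haeupler, Y.~Jiang, Y.~Long, T.~Saranurak and S.~Wang.
Parallel $(1+\epsilon)$-approximate multi-commodity mincost flow in almost optimal depth and work.
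arXiv:2510.20456, 2025.

\bibitem[HLS24]{HLS24}
B.~Haeupler, Y.~Long and T.~Saranurak.
Dynamic deterministic constant-approximate distance oracles with $n^{\epsilon}$ worst-case update time.
In \emph{FOCS}, 2024.

\bibitem[HLSW25]{HLSW25}
B.~Haeupler, Y.~Long, T.~Saranurak and S.~Wang.
Length-constrained directed expander decomposition and length-constrained vertex-capacitated flow shortcuts.
In \emph{ESA}, 2025. arXiv:2503.23217.

\bibitem[HRG22]{HRG22}
B.~Haeupler, H.~R\"acke and M.~Ghaffari.
Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality.
In \emph{STOC}, 2022.

\bibitem[NW64]{NW64}
C.~St.~J.~A.~Nash-Williams.
Decomposition of finite graphs into forests.
\emph{Journal of the London Mathematical Society}, 39:12, 1964.

\bibitem[PT26]{PT26}
E.~Popova and E.~Tzalik.
New greedy spanners and applications.
In \emph{ITCS}, 2026. arXiv:2603.17085.

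\end{thebibliography}

\end{document}
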